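# A short proof of the 11/6 integrality gap bound for restricted assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen and Rohwedder proved that the configuration LP of the restricted assignment problem has integrality gap at most 11/6. The known proofs design a local search algorithm, show that it cannot get stuck, and show that it terminates. We give a self-contained proof with no algorithm. It consists of one extremal choice and two short lemmas.

## 1. Introduction

An instance of *restricted assignment* has a finite set $J$ of jobs and a finite set $M$ of machines. Each job $j$ has a size $p_j>0$ and a set of machines on which it is *eligible*. Every job must be assigned to a machine on which it is eligible. The *load* of a machine is the total size of its jobs, and the *makespan* is the largest load. We write $p(S)=\sum_{j\in S}p_j$, and likewise for other quantities indexed by jobs.

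For a target $T>0$, a *configuration* of machine $i$ is a set $C$ of jobs eligible on $i$ with $p(C)\le T$. The *configuration LP* has a variable $x_{i,C}\ge 0$ for each machine $i$ and each configuration $C$ of $i$. Its constraints are

$$
\sum_{C}x_{i,C}\le 1\quad(i\in M),\qquad\qquad \sum_{i}\sum_{C\ni j}x_{i,C}\ge 1\quad(j\in J).
$$

**Theorem** (Jansen and Rohwedder [6]). *If the configuration LP is feasible for $T$, then there is an assignment of makespan at most $\frac{11}{6}T$. That is, the integrality gap is at most $2-\frac16$.*

**Previous results.** Lenstra, Shmoys and Tardos [8] obtained the factor 2. Svensson [10] was the first to beat it, bounding the gap by $33/17$. Jansen and Rohwedder proved the bound $11/6$ in [6] and streamlined the proof in [7, Section 3]. The latter is the simplest earlier proof that I know. The gap is at least $3/2$ [5], and recent work [3] still lists $3/2$ and $11/6$ as the best bounds.

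**What is new.** The contribution is the proof, and the constant is unchanged. The earlier proofs modify one schedule at a time. They maintain a data structure that records which jobs are currently stuck, and much of their work lies in controlling how it changes when a job moves.

We consider instead *all* schedules that avoid a set of banned job–machine pairs, and call a job fixed if they all put it on the same machine. By definition, a fixed job cannot be moved and any other scheduled job has a second home. Adding bans never unfixes a job. So we can take an extremal set of bans, and no local search or termination argument is needed.

**What is borrowed.** Three ingredients come from [6, 7]: the weights $\min\{p_j,5/6\}$, the pairing of a machine of weight $5/6$ with one of weight $7/6$, and the treatment of big jobs from the smallest upwards. Comparing the LP against a weighted set of stuck jobs follows Svensson [10], who built on Asadpour, Feige and Saberi [1] and Haxell [4]. Replacing a search tree by an extremal choice is similar in spirit to minimal-counterexample proofs for independent transversals, such as [9, Section 7]. The proof below uses no result from these papers.

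## 2. The proof

Scale so that $T=1$. Every job lies in some configuration, so $p_j\le1$ for all $j$. Call $j$ *big* if $p_j>1/2$ and *small* otherwise. A configuration contains at most one big job.

Give job $j$ the *weight* $w_j=\min\{p_j,5/6\}$. Every set $S$ of jobs satisfies

$$
p(S)\ge\tfrac56\ \Rightarrow\ w(S)\ge\tfrac56,
\qquad\qquad
p(S)\ge\tfrac43\ \Rightarrow\ w(S)\ge\tfrac76. \tag{W}
$$

Indeed, if no job of $S$ is larger than $5/6$, then $w(S)=p(S)$. If exactly one is, then $w(S)\ge\max\{5/6,\ p(S)-1/6\}$. If at least two are, then $w(S)\ge5/3$.

Let $K\subseteq J$ be an inclusion-maximal set of jobs that can be assigned with makespan at most $11/6$. We will show that $K=J$.

### Bans and fixed jobs

Let $D\subseteq J\times M$. If $(j,i)\in D$, we say that $j$ is *banned* from $i$. A *$D$-schedule* is an assignment of $K$ that has makespan at most $11/6$ and uses no banned pair. Call $D$ *feasible* if a $D$-schedule exists. For feasible $D$, the set of jobs *fixed* on machine $i$ is

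$$
F_i(D)=\{\,j\in K:\ \text{every $D$-schedule puts $j$ on $i$}\,\}.
$$

Machine $i$ is *frozen* if it carries the same set of jobs, namely $F_i(D)$, in every $D$-schedule. If we add bans and remain feasible, then fixed jobs stay fixed, and frozen machines stay frozen with the same jobs.

We use two observations about a feasible $D$.

**Freezing.** *Any machine $i$ can be frozen by adding bans at $i$ only, without losing feasibility.*

Take a $D$-schedule with the fewest jobs on $i$, and ban all other jobs from $i$.

**No room.** *Let $j$ be eligible on $i$ and not banned from $i$. If $j\notin K$, or if $j$ is fixed on another machine, then $i$ has load greater than $11/6-p_j$ in every $D$-schedule.*

Otherwise we could add or move $j$ to $i$. This would contradict the maximality of $K$ or the fact that $j$ is fixed elsewhere.

### The extremal choice

Call a pair $(X,D)$, with $X\subseteq M$ and $D$ feasible, *admissible* if:

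* **(A1)** every machine in $X$ is frozen, and $\sum_{i\in X}w(F_i(D))\ge|X|$;
* **(A2)** if $j$ is banned from a machine $i\notin X$, then $j$ is big and $F_i(D)$ contains a job of size at least $p_j$.

The pair $(\emptyset,\emptyset)$ is admissible. From now on, let $(X,D)$ be an admissible pair that maximizes $|X|+\sum_{i\in M}|F_i(D)|$, and write $F_i=F_i(D)$. This choice has the following consequence.

> **(∗)** There is no nonempty set $Y\subseteq M\setminus X$ whose machines can be frozen, by adding bans at $Y$ only and remaining feasible, so that together they carry weight at least $|Y|$.

Otherwise $X\cup Y$ and the enlarged set of bans would form a better admissible pair.

For $i\notin X$, let $\ell_i$ be the least load of $i$ in any $D$-schedule.

**Lemma 1.** *Every $i\notin X$ satisfies $\ell_i<4/3$ and $\ell_i\le\max\{5/6,\ p(F_i)\}$.*

*Proof.* If $\ell_i\ge4/3$, freeze $i$. By (W) it carries weight at least $7/6$, contradicting (∗).

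Now suppose that $\ell_i>\max\{5/6,\ p(F_i)\}$. Ban from $i$ all big jobs outside $F_i$, one at a time, in nondecreasing order of size. We claim that this preserves feasibility. If not, let $b$ be the first job whose ban destroys feasibility, and let $D'$ be the set of bans just before that step. Then $b\in F_i(D')\setminus F_i$, and all bans in $D'\setminus D$ concern big jobs no larger than $b$. So $(X,D')$ is a better admissible pair, a contradiction.

Having added these bans, freeze $i$, and let $S$ be the set of jobs it carries. Since $p(S)\ge\ell_i>\max\{5/6,\ p(F_i)\}$, we have $w(S)\ge5/6$, and $S$ contains a job $s\notin F_i$. This job is small, because all big jobs outside $F_i$ are banned from $i$.

As $s\notin F_i$, some $D$-schedule puts $s$ on a machine $h\ne i$. Another $D$-schedule puts $s$ on $i$, so $h$ is not frozen under $D$. Hence $h\notin X$. Moreover $(s,h)\notin D$, and all the new bans are at $i$, so $s$ is still not banned from $h$.

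But $s$ is now fixed on $i$. By "No room", $h$ has load greater than $11/6-1/2=4/3$ in every remaining schedule. Freeze $h$. By (W), the machines $i$ and $h$ together carry weight at least $5/6+7/6=2$, contradicting (∗). ∎

### Comparison with the LP

Let $F=(J\setminus K)\cup\bigcup_{i\in M}F_i$ be the set of jobs that are unscheduled or fixed. This union is disjoint.

**Lemma 2.** *If $i\notin X$ and $C\subseteq F$ is a configuration of $i$, then $w(C)\le w(F_i)$.*

*Proof.* Every job $j\in C\setminus F_i$ is big. If $j$ is banned from $i$, this is part of (A2). If not, "No room" and Lemma 1 give $p_j>11/6-\ell_i>1/2$.

So either $C\subseteq F_i$ and we are done, or $C\setminus F_i$ consists of a single big job $j$. In that case it suffices to show that $w(F_i\setminus C)\ge w_j$.

If $j$ is banned from $i$, then (A2) gives a job $b\in F_i$ with $p_b\ge p_j$. Since $b$ is big and differs from $j$, it is not in $C$. Thus $w(F_i\setminus C)\ge w_b\ge w_j$.

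If $j$ is not banned from $i$, then $\ell_i>11/6-p_j\ge5/6$, so Lemma 1 gives $p(F_i)\ge\ell_i>11/6-p_j$. Therefore

$$
p(F_i\setminus C)=p(F_i)+p_j-p(C)>\tfrac{11}{6}-1=\tfrac56,
$$

and (W) gives $w(F_i\setminus C)\ge5/6\ge w_j$. ∎

*Proof of the Theorem.* Let $x$ be a solution of the LP, and let $C$ be a configuration of $i$. If $i\in X$, we use the bound $w(C\cap F)\le p(C)\le1$. If $i\notin X$, then Lemma 2, applied to the configuration $C\cap F$, gives $w(C\cap F)\le w(F_i)$. The job constraints, the machine constraints and (A1) now give, in this order,

$$
w(F)\ \le\ \sum_{i,C}x_{i,C}\,w(C\cap F)\ \le\ |X|+\sum_{i\notin X}w(F_i)\ \le\ \sum_{i\in M}w(F_i).
$$

The last sum equals $w(F)-w(J\setminus K)$. All weights are positive, so $K=J$. ∎

## 3. Comparison with the earlier proofs

The table shows what replaces each part of the earlier arguments.

| | Original proof [6] | Journal proof [7, Section 3] | This proof |
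|---|---|---|---|
| Object studied | A changing schedule and an ordered tree of blockers | A changing schedule and an ordered list of pending moves | One extremal pair $(X,D)$ |
| Stuck jobs | Defined through four blocker types with load conditions | Defined through an inductive "repel" relation with three move types and a threshold | Jobs on which all schedules agree |
| Pairing $5/6$ with $7/6$ | Derived from move priorities and the order of insertion | Derived from move priorities and the order of the list | Both machines are frozen in one step |
| Termination | An invariant lemma and a lexicographic signature vector | An induction comparing lexicographic vectors of successive lists | Not needed |

The estimation result of [6] follows as before. For fixed $\varepsilon>0$, one can compute in polynomial time a value $T$ for which the LP is feasible and which is at most $1+\varepsilon$ times the least such value [2]. By the Theorem, $\mathrm{OPT}\le\frac{11}{6}T\le\frac{11}{6}(1+\varepsilon)\,\mathrm{OPT}$, where $\mathrm{OPT}$ is the optimal makespan.

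The proof given here is purely existential. It does not replace the separate quasi-polynomial algorithm of [7] for finding a schedule.
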